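# Storage Bidding under Rolling Activation Limits: Exact Reformulation and the Limits of Tractability

Claude

*Autonomous unpublished manuscript*

A lossy storage device that sells both energy and frequency regulation must respect its physical limits at all times and for every admissible regulation signal. Lauinger, Coté, and Sun (2025) reduce this requirement to a mixed-integer bilinear program when the signal has a single activation budget that is a multiple of the trading interval. We give an exact finite-dimensional reformulation for the rolling budget that models the European rules, with no divisibility assumption. It becomes a linear program once one scalar per trading interval is fixed. We then show that no mixed-integer linear, or even mixed-integer convex, formulation of the feasible bids exists in general. With a margin $\delta$ on the budget, however, $O(K\log(1/\delta))$ binary variables give a safe mixed-integer linear model for $K$ trading intervals, and this order is optimal. Finally, the bidding problem is NP-hard even with constant limits and nonnegative linear prices.

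## 1 Introduction

### 1.1 Background: Activation limits for storage

A battery cannot deliver regulation power indefinitely, and European law does not ask it to. Providers of frequency containment reserves (FCR) with limited reservoirs must sustain full activation for 15 to 30 minutes and then have two hours to recover (European Commission, 2017, Art. 156). Lauinger, Vuille, and Kuhn (2024) formalize this rule as a *rolling budget*: the activation accumulated over any window of length $\Gamma$ is at most $\gamma$. Operators who also trade energy need to know which combinations of bids keep the state-of-charge (SOC) within its limits for all such signals.

### 1.2 Research Gap and Prior Work

Lauinger, Vuille, and Kuhn (2024) obtain an exact linear program for the rolling budget, under a divisibility assumption, if the operator never sells energy. Lauinger, Coté, and Sun (2025), henceforth LCS, allow sales. Their Theorem 1 is an exact mixed-integer bilinear reformulation and is the result that we improve. It leaves three gaps.

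First, it covers a single budget for the whole horizon, which must be a multiple of the trading interval. LCS handle the rolling budget by an outer approximation or, for lossless storage, by an intraday policy. Second, the bilinear model is too slow for their backtest, so they solve a mixed-integer linear restriction. Its near-optimality is established empirically, and their a priori bound concerns the SOC rather than the profit. Third, it is not known whether the bilinear terms can be avoided or whether the problem is hard.

Without regulation, the problem is well understood. For constant limits and linear prices it is solvable in polynomial time (Bakhshi and Ostrowski, 2023), also with losses, as noted in the polyhedral study of Morales (2025). Discrete-time models with reserves include those of Elgersma et al. (2024) and Brändle and Hug (2026). We know of no work that closes any of the three gaps.

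We borrow several tools. Dualizing a budget is standard (Bertsimas and Sim, 2004). The three-piece worst-case rate in Proposition 3 and the idea of exchanging the evaluation time with the dual variable are due to LCS. We also use chattering controls (Warga, 1972), binary expansions for bilinear terms (Castro, 2016; see also Beach et al., 2020), and the midpoint argument of Lubin, Vielma, and Zadik (2022).

### 1.3 Research Questions and Contributions

We ask (*i*) whether joint bidding under the rolling budget has an exact finite-dimensional model, and (*ii*) how simple such a model can be.

1. **Exact reformulation.** Theorem 1 holds for all $\gamma$, $\Gamma$, and trading interval lengths, commensurable or not. If $\Gamma$ is a multiple of the trading interval, the model has $O(K^2)$ variables and constraints, like that of LCS.
2. **Linear models with a profit guarantee.** Theorem 2 gives mixed-integer linear restrictions with $O(K\log(1/\delta))$ binary variables. They lose at most a fraction $\delta/(\gamma+\delta)$ of the regulation revenue.
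3. **A matching lower bound.** Theorem 3 shows that $\Omega(K\log(1/\delta))$ integer variables are necessary. In particular, there is no exact mixed-integer convex formulation, even for $K=2$.
4. **Hardness.** Theorem 4 shows that the problem of LCS is NP-hard for nonnegative linear prices and any fixed roundtrip efficiency below one, with or without symmetric bids.

### 1.4 Structure

Section 2 states the problem and Section 3 reformulates it. Section 4 builds the linear models, Section 5 gives the negative results, and Section 6 evaluates the bounds for a European battery. The main text explains the ideas, and the appendix contains the proofs.

**Notation.** The horizon $[0,T]$ consists of $K$ trading intervals of length $\Delta t$, and $k(t)$ is the index of the interval containing $t$. We write $[z]^\pm=\max\{\pm z,0\}$. Signals are Riemann integrable. The *mass* of a signal $\xi$ on a time interval is the integral of $|\xi|$ over that interval.

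## 2 Problem Description

### 2.1 Power Output and SOC

We use the storage model of LCS. The efficiencies are $\eta^{\rm c},\eta^{\rm d}\in(0,1]$, and we set

$$\alpha=\eta^{\rm c},\qquad \beta=1/\eta^{\rm d},\qquad \rho=\alpha/\beta,\qquad f(z)=\min\{\alpha z,\beta z\}.$$

Thus $\rho$ is the roundtrip efficiency. The function $f$ is concave, increasing, and $\beta$-Lipschitz, and $f(z)\le\omega z$ for all $\omega\in[\alpha,\beta]$.

A bid $x=(x^0,x^\uparrow,x^\downarrow)\in\mathbb R^K\times\mathbb R_+^K\times\mathbb R_+^K$ lists the power sold for arbitrage, upregulation, and downregulation. It is *symmetric* if $x^\uparrow=x^\downarrow$. Under a signal $\xi:[0,T]\to[-1,1]$, the power output and the SOC are

$$P(t)=x^0_{k(t)}+[\xi(t)]^+x^\uparrow_{k(t)}-[\xi(t)]^-x^\downarrow_{k(t)},\qquad y(t)=y_0+\int_0^t f(-P(\tau))\,d\tau. \tag{1}$$

### 2.2 Robust Model and Challenges of Discretization

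Fix $\Gamma\in(0,T]$. For $\gamma>0$, the admissible signals are

$$\Xi(\gamma)=\Big\{\xi:[0,T]\to[-1,1]\ :\ \int_{[t-\Gamma]^+}^t|\xi(\tau)|\,d\tau\le\gamma\quad\forall t\in[0,T]\Big\}. \tag{2}$$

Given limits $\underline x\le0\le\bar x$ and $\underline y\le\bar y$, let $X(\gamma)$ be the set of bids for which

$$\underline x\le P(t)\le\bar x\quad\text{and}\quad\underline y\le y(t)\le\bar y\qquad\forall t\in[0,T],\ \forall\xi\in\Xi(\gamma).$$

For a cost function $c$, which includes any cost-to-go, the operator solves

$$\min\{c(x):x\in X(\gamma)\}. \tag{R}$$

Theorem 1 of LCS treats the case $\Gamma=T$ and $\gamma/\Delta t\in\mathbb N$. Its proof averages the signal over every completed trading interval. That step fails for a rolling budget, even if all durations are multiples of $\Delta t$.

**Example 1 (Jumps in completed intervals).** Let $K=3$, $\Delta t=\gamma=1$, $\Gamma=2$, $\eta^{\rm c}=\eta^{\rm d}=\frac12$, $x^0=(0,1,1)$, and $x^\downarrow=(1,2,4)$. In the three intervals, the SOC grows at rates of at most $\frac12|\xi|$, $2|\xi|-1$, and $\frac32|\xi|$. The last two bounds are attained only at $\xi=-\frac12$ and $\xi=-1$, respectively. For $t\in[2,3]$,

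$$y(t)-y_0\le\tfrac12\int_0^2|\xi|+\tfrac32\int_1^t|\xi|-1\le1.$$

Up to null sets, equality forces $\xi=-\frac12$ on $[1,2]$, $\xi=-1$ on $[2,t]$, and $t=2.5$. The window $[0.5,2.5]$ then forces $\xi=0$ on $[0.5,1]$, so $\xi=-1$ on $[0,0.5]$. This signal is admissible. The worst case thus jumps in the middle of the first interval. $\square$

## 3 Finite-Dimensional Reformulation

The example suggests that every breakpoint, including the evaluation time, should be repeated with period $\Gamma$. We first do this for the trading intervals. Let $0=\tau_0<\dots<\tau_n=T$ be the points of $[0,T]$ that are congruent modulo $\Gamma$ to one of $0,\Delta t,\dots,K\Delta t$. We call $[\tau_{p-1},\tau_p]$ *cell* $p$ and denote its length by $h_p$.

**Proposition 1 (Grid).** *There is an $m\le K+1$ such that $\tau_m=\Gamma$ and $\tau_{i+m}=\tau_i+\Gamma$ for $0\le i\le n-m$. Moreover, $n\le(K+1)\lceil T/\Gamma\rceil$, and $n=K$ if $\Gamma$ is a multiple of $\Delta t$.*

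Now consider an evaluation time $t=\tau_{p-1}+s$ with $s\in[0,h_p]$. We partition $[0,t]$ into *pieces* as follows.

- Each cell $i<p$ with $i\equiv p\pmod m$ gives a piece of length $s$ followed by one of length $h_p-s$.
- Each other cell $i<p$ is one piece.
- Cell $p$ gives a last piece of length $s$.

There are $n_p=p+\lfloor(p-1)/m\rfloor$ pieces, some possibly of length zero. Piece $i$ has a length $\ell_{pi}(s)$ that is affine in $s$, and it lies in a trading interval $k(p,i)$ that does not depend on $s$. By Proposition 1, the lengths form the beginning of a periodic sequence in which any $m+1$ consecutive terms sum to $\Gamma$.

Let $\mathcal W_p$ be the family of all sets of $m+1$ consecutive indices in $\{1,\dots,n_p\}$. If $n_p\le m$, let it consist of the single set $\{1,\dots,n_p\}$. Multipliers $\mu_W\ge0$, $W\in\mathcal W_p$, put the price $\lambda_i(\mu)=\sum_{W\ni i}\mu_W$ on activation in piece $i$.

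**Proposition 2 (Time discretization).** *Let $g_1,\dots,g_K$ be continuous on $[0,1]$, and let $0\in A_0\subseteq A\subseteq[0,1]$ with $A_0$ finite. Suppose that*

$$g_k^*(\lambda)=\max_{v\in A}\{g_k(v)-\lambda v\}$$

*is attained in $A_0$ for all $k$ and all $\lambda\ge0$. Then, for every cell $p$,*

$$\sup_{\substack{t\in[\tau_{p-1},\tau_p]\\ \xi\in\Xi(\gamma),\ \xi(\cdot)\in A}}\int_0^t g_{k(\tau)}(\xi(\tau))\,d\tau=\min_{\mu\ge0}\ \max_{s\in\{0,h_p\}}\Big\{\gamma\sum_{W\in\mathcal W_p}\mu_W+\sum_{i=1}^{n_p}\ell_{pi}(s)\,g^*_{k(p,i)}(\lambda_i(\mu))\Big\}. \tag{3}$$

The idea is to describe a signal by the time it spends at each level in each piece. The worst case is then a linear program jointly in these times and in $s$. Neither concavity nor total unimodularity is needed, so the same argument handles both SOC bounds and every $\gamma$.

The SOC falls at rate $g_k^-(v)=-f(-x^0_k-vx^\uparrow_k)$ under the signal value $v\ge0$. It rises at rate $g_k^+(v)=f(vx^\downarrow_k-x^0_k)$ under the value $-v$. Define $\varphi_k^\pm(\lambda)=\max_{v\in[0,1]}\{g_k^\pm(v)-\lambda v\}$.

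**Proposition 3 (Worst-case rates).** *We have*

$$\varphi_k^-(\lambda)=\max_{\omega\in\{\alpha,\beta\}}\max\{\omega x^0_k,\ \omega(x^0_k+x^\uparrow_k)-\lambda\}. \tag{4}$$

*For every bid there exist $\theta_k\in[0,1]$ and $\sigma_k^\pm\ge0$ with*

$$x^0_k=\theta_kx^\downarrow_k+\sigma^+_k-\sigma^-_k,\qquad\theta_k\sigma^-_k=0,\qquad(1-\theta_k)\sigma^+_k=0. \tag{5}$$

*For any such choice,*

$$\varphi_k^+(\lambda)=\alpha\sigma^-_k-\beta\sigma^+_k+\max\{-\beta\theta_kx^\downarrow_k,\ -\theta_k\lambda,\ \alpha(1-\theta_k)x^\downarrow_k-\lambda\}. \tag{6}$$

The number $\theta_k$ is the activation level at which the device switches from discharging to charging.

To state the model, let $D_p(H)$ be the polyhedron of all $(\lambda,\Lambda)\in\mathbb R^{n_p}\times\mathbb R^{n_p}$ for which some $\mu\ge0$ satisfies $\lambda=\lambda(\mu)$ and

$$\gamma\sum_{W\in\mathcal W_p}\mu_W+\sum_{i=1}^{n_p}\ell_{pi}(s)\Lambda_i\le H\qquad\text{for }s=0\text{ and }s=h_p.$$

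Problem (P) minimizes $c(x)$ over bids $x$ and auxiliary variables $\theta\in[0,1]^K$, $\sigma^\pm\ge0$, $\lambda^\pm$, and $\Lambda^\pm$, subject to (5) and

$$x^0_k+x^\uparrow_k\le\bar x,\qquad x^0_k-x^\downarrow_k\ge\underline x\qquad\forall k, \tag{7a}$$

$$(\lambda^-_p,\Lambda^-_p)\in D_p(y_0-\underline y),\qquad(\lambda^+_p,\Lambda^+_p)\in D_p(\bar y-y_0)\qquad\forall p, \tag{7b}$$

$$\Lambda^-_{pi}\ge\varphi^-_{k(p,i)}(\lambda^-_{pi})\qquad\forall p,i, \tag{7c}$$

$$\Lambda^+_{pi}\ge\varphi^+_{k(p,i)}(\lambda^+_{pi})\qquad\forall p,i. \tag{7d}$$

Here (7c) stands for the four linear inequalities given by (4), and (7d) for the three bilinear inequalities given by (6).

**Theorem 1.** *For all $\gamma>0$, $\Delta t>0$, and $\Gamma\in(0,T]$, problems (R) and (P) have the same feasible bids and are therefore equivalent. Problem (P) has $O(n^2)$ continuous variables and constraints and no integer variables. For fixed $\theta\in[0,1]^K$, all its constraints are linear.*

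The feasibility of a given bid can thus be checked by linear programming. The size of (P) does not depend on $\gamma$.

**Remark 1 (Linear cases).** If sales are forbidden, that is, $x^0\le0$, we may fix $\theta=0$. If $\rho=1$, then $\varphi^+_k(\lambda)=\max\{-x^0_k,\,x^\downarrow_k-x^0_k-\lambda\}$. In both cases the constraints are linear for all $\gamma$ and $\Gamma$. $\square$

## 4 Towards Tractability

We obtain mixed-integer linear models by restricting the signal to multiples of $1/N$ for some $N\in\mathbb N$. It then suffices to locate the switching level between two consecutive multiples $\theta_k$ and $\theta_k'=\theta_k+1/N$.

Let $b=\lceil\log_2N\rceil$ and $\Delta x=\bar x-\underline x$. With binary variables $z_{kj}$ and $\upsilon_k^\pm$ and continuous variables $q_k$, replace (5) by

$$\begin{gathered}
N\theta_k=\sum_{j=1}^b2^{j-1}z_{kj}\le N-1,\qquad x^0_k=q_k+\sigma^+_k-\sigma^-_k,\qquad\theta_kx^\downarrow_k\le q_k\le\theta'_kx^\downarrow_k,\\
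0\le\sigma^\pm_k\le\Delta x\,\upsilon^\pm_k,\qquad\upsilon^+_k+\upsilon^-_k\le1,\qquad q_k\le\Delta x(1-\upsilon^-_k),\qquad x^\downarrow_k-q_k\le\Delta x(1-\upsilon^+_k).
\end{gathered} \tag{8}$$

Writing $k=k(p,i)$ and $\lambda=\lambda^+_{pi}$, replace (7d) by $\lambda\le(m+1)\beta\Delta x$ and

$$\Lambda^+_{pi}\ge\alpha\sigma^-_k-\beta\sigma^+_k+\max\big\{-\beta q_k,\ \beta(\theta_kx^\downarrow_k-q_k)-\theta_k\lambda,\ \alpha(\theta'_kx^\downarrow_k-q_k)-\theta'_k\lambda,\ \alpha(x^\downarrow_k-q_k)-\lambda\big\}. \tag{9}$$

Every remaining product multiplies a binary variable by a bounded continuous variable, so it can be linearized exactly. The result is a mixed-integer linear system with $K(b+2)$ binary variables and $O(n^2(b+1))$ continuous variables and constraints. Let $Y_N(\gamma)$ be its set of feasible bids, and define

$$\kappa=\frac{1-\sqrt\rho}{1+\sqrt\rho}.$$

**Theorem 2.** *Let $N\in\mathbb N$ and $\delta\ge\kappa\Gamma/N$.*

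1. *$Y_N(\gamma)$ is exactly the set of bids that respect all limits for all signals in $\Xi(\gamma)$ whose values are multiples of $1/N$. In particular, $X(\gamma)\subseteq Y_N(\gamma)$.*
2. *$X(\gamma+\delta)\subseteq Y_N(\gamma+\delta)\subseteq X(\gamma)$.*
3. *If $x\in X(\gamma)$, then $\big(x^0,\frac{\gamma}{\gamma+\delta}x^\uparrow,\frac{\gamma}{\gamma+\delta}x^\downarrow\big)\in Y_N(\gamma+\delta)$.*

The same model is thus a relaxation with budget $\gamma$ and a restriction with budget $\gamma+\delta$. The reason is that the rounding error in a piece is at most proportional to the price of activation there, so it can be charged to the budget.

For linear costs, part 3 shows that the restriction loses at most a fraction $\delta/(\gamma+\delta)$ of the regulation revenue of an optimal bid. For given $\Gamma$, this fraction depends neither on the horizon nor on the storage limits. The guarantee persists under symmetry and block constraints, which the scaling preserves.

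## 5 Limits of Tractability

### 5.1 Number of Integer Variables

A *mixed-integer convex formulation* of a set $Y$ with $I$ integer variables is a convex set $C$ such that $x\in Y$ if and only if $(x,u,z)\in C$ for some real vector $u$ and some $z\in\mathbb Z^I$. The numbers of continuous variables and constraints are unrestricted.

**Theorem 3.** *Let $\rho<1$, $\underline x<0<\bar x$, $\underline y<y_0<\bar y$, and $\nu=\lfloor\Gamma/\Delta t\rfloor$. Suppose that some integer $r<\nu$ satisfies $\gamma\le r\Delta t$ and $\bar y-y_0<\alpha|\underline x|\,r\Delta t$. Set*

$$G=\Big\lfloor\frac{K+\nu+1}{2\nu+1}\Big\rfloor,\qquad K'=G(\nu-r),\qquad\delta_0=\frac{\rho(1-\rho)^2\gamma}{4K}.$$

*Let $0<\delta<\delta_0$, and let $Y\subseteq X(\gamma)$ contain all symmetric bids in $X(\gamma+\delta)$. Then every mixed-integer convex formulation of $Y$ has at least*

$$\frac{K'}2\log_2\frac{\delta_0}{\delta}$$

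*integer variables. Here $K'\ge(1-r/\nu)K/3$, and $K'=K-r$ if $\Gamma=T$. In particular, neither $X(\gamma)$ nor its subset of symmetric bids has a mixed-integer convex formulation.*

The condition on $r$ says that the budget can be spent, and the device can be filled, in part of one window. It can hold for $K=2$ in the setting of LCS, whereas $K=1$ gives a linear program there (LCS, Proposition 8).

The obstruction is the ratio $x^0_k/x^\downarrow_k$, which is the activation needed to cancel a scheduled discharge. It is strictly convex in $x^\downarrow_k$. Averaging two bids therefore makes cancellation cheaper and leaves more budget for overcharging the device.

For comparison, take $\delta\le\kappa\Gamma$ and $N=\lceil\kappa\Gamma/\delta\rceil$ in Theorem 2. This gives such a set $Y$ with at most $K(\log_2(\kappa\Gamma/\delta)+3)$ binary variables. If $r/\nu$ is bounded away from one, the least possible number of integer variables is thus $\Theta(K\log(1/\delta))$ as $\delta\to0$. For $\Gamma=T$ and $r=1$, the ratio of the two bounds tends to $2K/(K-1)$.

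### 5.2 Computational Complexity

Theorem 3 concerns the feasible set and does not exclude a fast algorithm for linear prices. The next result does, unless P = NP.

**Theorem 4.** *Fix rational efficiencies with $\rho<1$. It is NP-hard to decide whether a bid in $X(\gamma)$ attains a given profit, even if $\Gamma=T$, $\gamma=\Delta t$, and the profit is linear with nonnegative coefficients. The same holds if bids must be symmetric.*

We reduce from Subset Sum. Because the limits are constant over time, the numbers of the instance cannot be placed in the bounds. Instead, we choose prices that force the arbitrage bids close to a vertex defined by the power limits and the lower SOC limit. At this vertex, the numbers are assembled one binary digit at a time. The upper SOC limit then makes the downregulation bids select a subset of them.

## 6 Application

We evaluate the results for the battery of LCS, which has $\eta^{\rm c}=\eta^{\rm d}=0.92$, power limits of $\pm50$ kW, SOC limits of 10 and 90 kWh, and $y_0=53.328$ kWh. The market has $K=96$, $\Delta t=\gamma=15$ min, and $\Gamma=135$ min. The figures below follow from the formulas; we have not run a backtest.

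1. **The exact model is only slightly larger.** Each SOC bound involves $\sum_pn_p=5121$ pairs $(p,i)$, compared with 4656 for a single budget.
2. **The exact model admits much larger bids.** Suppose that FCR is offered in one four-hour block, without arbitrage or intraday trading. The rolling budget allows 30 minutes of activation in the block, so the full 50 kW can be offered. The outer approximation of LCS allows 2.75 hours and caps the bid at 14.5 kW.
3. **Few binary variables suffice.** Here $\kappa=1/24$. With $N=64$, or eight binary variables per trading interval, a margin of 5.3 seconds guarantees feasibility. It costs less than 0.6% of the regulation revenue.

## Conclusion

Joint bidding for arbitrage and regulation has an exact finite-dimensional reformulation for every rolling budget. In general, the reformulation cannot be made mixed-integer convex, and the problem is NP-hard. A small margin on the budget yields mixed-integer linear models with a profit guarantee and an optimal order of binary variables.

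We have not determined the best constant in that order. Our reduction uses exponentially large numbers, so strong NP-hardness remains open, as does hardness for fixed European values of $\gamma$ and $\Gamma$. We make no claim about solve times or intraday recourse.

## Appendix A: Proofs

### A.1 Time Discretization

*Proof of Proposition 1.* Let $m$ be the number of grid points in $[0,\Gamma)$. Each is the residue of one of $K+1$ numbers, so $m\le K+1$. As $\Gamma$ is a grid point, $\tau_m=\Gamma$. The shift by $\Gamma$ is an increasing bijection from the grid points in $[0,T-\Gamma]$ to those in $[\Gamma,T]$. Hence $\tau_{i+m}=\tau_i+\Gamma$ and $n\le m\lceil T/\Gamma\rceil$. If $\Gamma$ is a multiple of $\Delta t$, then so is every grid point, and $n=K$. $\square$

*Proof of Proposition 2.* Fix $p$, and write $\ell_i=\ell_{pi}$ and $k_i=k(p,i)$.

*Upper bound.* Take a feasible pair $(t,\xi)$ with $t=\tau_{p-1}+s$, and let $z_i$ be the mass of $\xi$ on piece $i$. The pieces in any $W\in\mathcal W_p$ form an interval of length at most $\Gamma$, so $\sum_{i\in W}z_i\le\gamma$. For any $\mu\ge0$ and $\lambda=\lambda(\mu)$, the integral in (3) is at most

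$$\sum_i\ell_i(s)g^*_{k_i}(\lambda_i)+\sum_i\lambda_iz_i\le\sum_i\ell_i(s)g^*_{k_i}(\lambda_i)+\gamma\sum_W\mu_W.$$

The right side is affine in $s$, so it is largest at $s=0$ or $s=h_p$.

*Duality.* Consider the following linear program in $s\in[0,h_p]$ and $u_{iv}\ge0$, $v\in A_0$:

$$\max\sum_{i,v}g_{k_i}(v)u_{iv}\quad\text{s.t.}\quad\sum_vu_{iv}=\ell_i(s)\ \ \forall i,\qquad\sum_{i\in W}\sum_vv\,u_{iv}\le\gamma\ \ \forall W\in\mathcal W_p.$$

It is bounded, and it is feasible because $0\in A_0$. Dualize the last group of constraints with multipliers $\mu$. Maximizing the Lagrangian first over $u$ and then over $s$ gives the maximum on the right side of (3). By strong duality, the minimum in (3) is attained and equals the optimal value $V$ of the linear program.

*Realization by signals.* Take an optimal $(s,u)$ and $\varepsilon\in(0,1)$. Multiply $u$ by $1-\varepsilon$ and add $\varepsilon\ell_i(s)$ to each $u_{i0}$. The objective value of the new point tends to $V$ as $\varepsilon\to0$. Its masses $z_i=\sum_vv\,u_{iv}$ sum to at most $(1-\varepsilon)\gamma$ over each $W$.

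Let $0=t_0\le\dots\le t_{n_p}=t$ be the endpoints of the pieces. Let $F$ be continuous, zero on $(-\infty,0]$, and affine on piece $i$ with increment $z_i$. We have $t_j+\Gamma=t_{j+m+1}$ if $j+m+1\le n_p$, and $t_j+\Gamma\ge t$ otherwise. Hence $F(\tau)-F(\tau-\Gamma)$ is affine on every piece. At $\tau=t_j$ it equals the sum of $z_i$ over $\max\{1,j-m\}\le i\le j$, and these indices lie in a single $W$. Therefore

$$F(\tau)-F(\tau-\Gamma)\le(1-\varepsilon)\gamma\qquad\forall\tau\in[0,t].$$

Cut each piece into $Q$ equal parts. In each part of piece $i$, let $\xi$ take each value $v\in A_0$ for a duration $u_{iv}/Q$. Set $\xi=0$ after $t$. The function $\int_0^\tau\xi$ agrees with $F$ at the ends of all parts. Both functions are nondecreasing and grow by at most $\Gamma/Q$ on a part, so they differ by at most $\Gamma/Q$ on $[0,t]$.

Every window ending by time $t$ thus has mass at most $(1-\varepsilon)\gamma+2\Gamma/Q$, which is at most $\gamma$ for large $Q$. Later windows have no more mass than the one ending at $t$. So $\xi\in\Xi(\gamma)$, and its integral in (3) equals the objective value of the new point. Letting $\varepsilon\to0$ completes the proof. $\square$

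### A.2 Exact Reformulation

*Proof of Proposition 3.* We drop the index $k$. The function $g^-(v)=\max_{\omega\in\{\alpha,\beta\}}\omega(x^0+vx^\uparrow)$ is convex. Hence $g^-(v)-\lambda v$ is maximized at $v\in\{0,1\}$, which gives (4).

To satisfy (5), take $(\theta,\sigma^+,\sigma^-)=(0,0,-x^0)$ if $x^0\le0$. If $x^0>0$, take $(1,x^0-x^\downarrow,0)$ when $x^0\ge x^\downarrow$ and $(x^0/x^\downarrow,0,0)$ otherwise.

In any solution of (5), $\sigma^->0$ implies $\theta=\sigma^+=0$, while $\sigma^+>0$ implies $\theta=1$ and $\sigma^-=0$. In all cases,

$$g^+(v)=\alpha\sigma^--\beta\sigma^++f((v-\theta)x^\downarrow)\qquad\forall v\in[0,1].$$

This function is affine on $[0,\theta]$ and on $[\theta,1]$. Evaluating $g^+(v)-\lambda v$ at $v=0,\theta,1$ gives (6). $\square$

*Proof of Theorem 1.* An admissible signal can equal $1$ or $-1$ at any given time, and $P(t)$ is nondecreasing in $\xi(t)$. The power limits are thus equivalent to (7a).

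The SOC is nonincreasing in the signal, and $\xi\in\Xi(\gamma)$ implies $\pm|\xi|\in\Xi(\gamma)$. Hence the suprema of $y_0-y(t)$ and $y(t)-y_0$ over all admissible signals and all $t$ in cell $p$ equal the left side of (3), with $A=[0,1]$ and with $g_k=g_k^-$ and $g_k=g_k^+$, respectively. By the preceding proof, Proposition 2 applies with $A_0=\{0,1,\theta_1,\dots,\theta_K\}$.

The minimum in (3) is attained, and all lengths $\ell_{pi}(s)$ are nonnegative. The SOC limits therefore hold if and only if (7b)–(7d) can be satisfied. The size bound follows from $\sum_pn_p\le\sum_p(2p-1)=n^2$. Finally, every nonlinear term in (5) and (6) is the product of some $\theta_k$ and one other variable. $\square$

### A.3 Mixed-Integer Linear Models

*Proof of Theorem 2.* Let $A_N=\{0,1/N,\dots,1\}$ and $\varphi_k^N(\lambda)=\max_{v\in A_N}\{g^+_k(v)-\lambda v\}$.

*Part 1.* Under (7a), we have $|x^0_k|\le\Delta x$ and $x^\downarrow_k\le\Delta x$. System (8) then has a solution in which $q_k$ is the projection of $x^0_k$ onto $[0,x^\downarrow_k]$.

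In any solution of (8), $\sigma_k^->0$ implies $q_k=\sigma_k^+=0$, while $\sigma_k^+>0$ implies $q_k=x^\downarrow_k$ and $\sigma_k^-=0$. Thus $g_k^+(v)=\alpha\sigma_k^--\beta\sigma_k^++f(vx^\downarrow_k-q_k)$ on $[0,1]$. This function is affine on $[0,\theta_k]$ and on $[\theta'_k,1]$, and these two intervals cover $A_N$. The right side of (9) therefore equals $\varphi^N_k(\lambda)$.

The bound on $\lambda^+_{pi}$ excludes no bid. Indeed, $\varphi^N_k$ is constant on $[\beta\Delta x,\infty)$. Replacing each $\mu_W$ by $\min\{\mu_W,\beta\Delta x\}$ thus changes no value $\varphi^N_k(\lambda_i(\mu))$ and does not increase $\sum_W\mu_W$. The bound then holds because each piece lies in at most $m+1$ sets $W$. The proof of Theorem 1 now applies with $A=A_0=A_N$.

*Part 2.* The first inclusion follows from part 1. For the second, we claim that

$$\varphi^+_k(\lambda)\le\varphi^N_k(\lambda)+\kappa\lambda/N\qquad\forall\lambda\ge0. \tag{10}$$

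Write $d=x^\downarrow_k$. Unless $0<x^0_k<d$ and $\alpha d<\lambda<\beta d$, the maximum defining $\varphi_k^+(\lambda)$ is attained at $0$ or $1$, and (10) is immediate.

In the remaining case, it is attained at $x^0_k/d$. The slope of $g_k^+(v)-\lambda v$ is $\beta d-\lambda$ to the left of this point and $-(\lambda-\alpha d)$ to the right. Let $e_1$ and $e_2$, with $e_1+e_2=1/N$, be the distances to two consecutive points of $A_N$ that enclose it. With $w=\lambda/d$,

$$\varphi^+_k(\lambda)-\varphi^N_k(\lambda)\le\min\{(\beta d-\lambda)e_1,\,(\lambda-\alpha d)e_2\}\le\frac\lambda N\cdot\frac{(\beta-w)(w-\alpha)}{w(\beta-\alpha)}.$$

Now $(\beta-w)(w-\alpha)/w=\alpha+\beta-w-\alpha\beta/w\le(\sqrt\beta-\sqrt\alpha)^2=\kappa(\beta-\alpha)$, which proves (10).

For all $p$, $s$, and $\mu\ge0$, we also have

$$\sum_i\ell_{pi}(s)\lambda_i(\mu)=\sum_W\mu_W\sum_{i\in W}\ell_{pi}(s)\le\Gamma\sum_W\mu_W.$$

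Together with (10) and $\delta\ge\kappa\Gamma/N$, this gives

$$\gamma\sum_W\mu_W+\sum_i\ell_{pi}(s)\varphi^+_{k(p,i)}(\lambda_i(\mu))\le(\gamma+\delta)\sum_W\mu_W+\sum_i\ell_{pi}(s)\varphi^N_{k(p,i)}(\lambda_i(\mu)).$$

Multipliers that certify $x\in Y_N(\gamma+\delta)$ thus certify the upper SOC limit for $\Xi(\gamma)$. The remaining constraints only relax when the budget decreases. Hence $x\in X(\gamma)$.

*Part 3.* Let $\vartheta=\gamma/(\gamma+\delta)$ and $\xi\in\Xi(\gamma+\delta)$. The scaled bid under $\xi$ has the same power output as $x$ under $\vartheta\xi\in\Xi(\gamma)$. It therefore lies in $X(\gamma+\delta)\subseteq Y_N(\gamma+\delta)$. $\square$

### A.4 Lower Bound on the Number of Integer Variables

*Proof of Theorem 3.* We construct many bids in $Y$ whose pairwise midpoints are infeasible.

*Construction.* The horizon contains $G$ *blocks* of $\nu$ consecutive trading intervals, separated by gaps of $\nu+1$ intervals. Each block has length at most $\Gamma$, and no window meets two blocks. All bids vanish outside the blocks. In each block, we call the first $\nu-r$ intervals *items* and the last $r$ intervals *anchors*. There are $K'$ items.

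Let $B>0$ be small and set $a=\rho B\gamma/(\nu\Delta t)$. For $d\in[\rho B,B]^{K'}$, define a symmetric bid $x(d)$ as follows. Item $l$ has $x^0=a$ and $x^\downarrow=d_l$. Anchors have $x^\downarrow=B$. They have $x^0=0$, except in the last block, where $x^0=-\pi(d)$ and $\pi(d)$ solves

$$y_0+\alpha r\Delta t\,\pi(d)+\alpha B\Big(G(\gamma+\delta)-\Delta t\sum_l\frac a{d_l}\Big)=\bar y. \tag{11}$$

Note that $a/d_l\le\gamma/(\nu\Delta t)<1$. As $B\to0$, $\pi(d)$ converges uniformly in $d$ to $(\bar y-y_0)/(\alpha r\Delta t)\in(0,|\underline x|)$.

*Feasibility.* For small $B$, we have $\pi(d)>0$ and the power limits hold. The power output never exceeds $2B$, and before the anchors of the last block its magnitude is at most $2B$. For small $B$, the lower SOC limit thus always holds, and the upper limit holds until those anchors begin.

On item $l$, apply $f(z)\le\omega z$ with $\omega=\alpha B/d_l\in[\alpha,\beta]$. This bounds the growth rate of the SOC by $\alpha B(|\xi|-a/d_l)$. On anchors, the rate is at most $\alpha(B|\xi|-x^0)$, which is nonnegative. A signal in $\Xi(\gamma+\delta)$ has mass at most $\gamma+\delta$ on each block. After the last item, the SOC is therefore at most the left side of (11). Hence $x(d)\in X(\gamma+\delta)$, and so $x(d)\in Y$.

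*Midpoints.* Let $Q=\lceil\sqrt{\delta_0/\delta}\rceil-1\ge1$, so that $Q^2<\delta_0/\delta$. Restrict each $d_l$ to the $Q+1$ equally spaced values from $\rho B$ to $B$. Take two distinct such vectors $d,d'$ and let $\bar d=(d+d')/2$.

Apply the following signal to the midpoint of $x(d)$ and $x(d')$. It equals $-a/\bar d_l$ on item $l$ and vanishes outside the blocks. On the anchors of each block, it equals the nonpositive constant that brings the mass of the block to $\gamma$. This signal lies in $\Xi(\gamma)$ because the items of a block use mass at most $\gamma$ and $\gamma\le r\Delta t$.

The power output vanishes on all items. Subtracting the average of (11) for $d$ and $d'$ from the final SOC gives

$$y(T)-\bar y=\alpha B\Big(a\Delta t\sum_l\Big[\frac1{2d_l}+\frac1{2d'_l}-\frac1{\bar d_l}\Big]-G\delta\Big).$$

Each square bracket equals $(d_l-d'_l)^2/(2d_ld'_l(d_l+d'_l))\ge0$, and one of them is at least $(1-\rho)^2/(4BQ^2)$. As $G\nu\le K$, the first term in parentheses is at least

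$$\frac{\rho(1-\rho)^2\gamma}{4\nu Q^2}\ge\frac{G\delta_0}{Q^2}>G\delta.$$

The midpoint is thus not in $X(\gamma)$, and hence not in $Y$.

*Counting.* We apply the parity argument of Lubin, Vielma, and Zadik (2022). In a formulation with $I$ integer variables, choose a representation of each of the $(Q+1)^{K'}$ bids. If two of the integer vectors agreed modulo 2, their average would be integral, and convexity would put the midpoint of the two bids in $Y$. Hence $2^I\ge(Q+1)^{K'}\ge(\delta_0/\delta)^{K'/2}$. An exact formulation would have to satisfy this bound for all small $\delta$, which is impossible.

Finally, $G\ge1$ because $K\ge\nu$. The definition of $G$ gives $K\le2G\nu+G+\nu-1\le3G\nu$, so $K'\ge(1-r/\nu)K/3$. If $\Gamma=T$, then $\nu=K$ and $G=1$. $\square$

### A.5 Hardness

*Proof of Theorem 4.* Subset Sum asks whether some subset of the positive integers $W_1,\dots,W_q$ sums to a given $W_0$, where $1\le W_0\le\sum_{i\ge1}W_i$. It is NP-complete (Garey and Johnson, 1979). We treat the symmetric and the unrestricted case together. Sums over $i$ run from $1$ to $q$.

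*Step 1: The device.* Let $L$ be minimal with $2^L>\sum_iW_i$. Set $w_i=2^{-L}W_i$ for $0\le i\le q$, so that $w_\Sigma=\sum_iw_i<1$. Define

$$J=q(L+1),\qquad\varepsilon=\frac{2^{-L}(1-\rho)^2}{10},\qquad E=\frac{J+1}{\rho\varepsilon},\qquad D=\frac{E-1}\alpha.$$

Let $\Delta t=\gamma=1$, $\Gamma=T$, $\bar x=E/\beta$, $\underline x=-D$, $\underline y=0$, and $y_0=E$. Put $B=\bar x+J/\alpha$ in the symmetric case and $B=D-J/\alpha$ otherwise. Since $(1-\rho)E\ge2J+1$, both cases satisfy

$$\bar x\le B\le D-J/\alpha,\qquad\varepsilon B\ge(J+1)/\alpha. \tag{12}$$

Finally, set $\hat S=2E-1+4J$ and $\bar y=\hat S+\alpha B+(1-\rho)w_0$.

*Step 2: A reference schedule.* The horizon consists of *levels* $j=1,\dots,J$. Write $j=(i-1)(L+1)+s$ with $1\le s\le L+1$, and set $\zeta_0=0$.

- If $s\le L$, the level is *ordinary* and $\zeta_j=j+\operatorname{frac}((-2)^{L-s}w_i)$, where $\operatorname{frac}(z)=z-\lfloor z\rfloor$. Then $2\zeta_j+\zeta_{j-1}$ is a positive integer. For $s=1$, this uses that $2^Lw_i$ and $\zeta_{j-1}$ are integers.
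- If $s=L+1$, the level is *special* and $\zeta_j=j$. Then $\zeta_{j-1}=j-1+w_i$.

The sequence $\zeta_j$ increases to $\zeta_J=J$. The reference schedule $\hat x$ has three building blocks.

| Name | Intervals and bids | SOC change at $\xi=0$ |
|---|---|---|
| Copy in level $j$ | one interval with $\hat x^0=-\zeta_j/\alpha$ and $\hat x^\uparrow=\bar x+\zeta_j/\alpha$ | $+\zeta_j$ |
| Drop | two intervals, with $\hat x^0=-D$ and then $\hat x^0=\bar x$ | $-1$ |
| Item $i$ | one interval $l_i$ with $\hat x^0=w_i/\beta$ | $-w_i$ |

They are arranged as follows, where a *checkpoint* marks a point in time.

- Ordinary level: three copies, $2\zeta_j+\zeta_{j-1}$ drops, checkpoint.
- Special level: one copy, item $i$, $j-1$ drops, checkpoint, three copies, $3j$ drops, checkpoint.

Thus $K=O(J^2)$. We call the last copy of the horizon the *anchor* $l^*$ and set $\hat x^\downarrow_{l^*}=B$.

Let $S(t)$ be the SOC under $\hat x^0$ and the zero signal. It equals $E+\zeta_j$ at the checkpoints of level $j$. After the first interval of that level, it is at least $E+\zeta_j$ throughout the level. Its overall maximum is $\hat S$, attained at the time $t^*$ in the middle of the drop that follows the anchor. All items precede $t^*$.

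*Step 3: Prices.* Let $\omega_h=\alpha$ if interval $h$ is a copy or the first interval of a drop, and $\omega_h=\beta$ otherwise. Every feasible bid satisfies the following inequalities.

- (a) $\sum_{h\le k,\,h\ne l}\omega_hx^0_h+\beta(x^0_l+x^\uparrow_l)\le E$ for each checkpoint $k$ and each copy $l\le k$ of the same level.
- (b) $x^0_l+x^\uparrow_l\le\bar x$ for each copy $l$.
- (c) $-\alpha x^0_h\le\alpha D$ and $x^0_{h+1}\le\bar x$ for each drop $(h,h+1)$.
- (d) $\alpha(x^\downarrow_{l^*}-x^0_{l^*})\le\alpha D$. We include this inequality only in the unrestricted case.

Inequality (a) follows from $f(z)\le\omega z$ and from $y(k)\ge0$ for the signal that equals $1$ on interval $l$ and $0$ elsewhere. The others follow from (7a). All are tight at $\hat x$.

Conversely, suppose that all are tight. Let $e_h=-\omega_hx^0_h$. By (a) and (b), $\sum_{h\le k}e_h=e_l$ for all pairs $(k,l)$ in (a). Hence all copies of level $j$ share a value $e_l=m_j$, which is also the partial sum at each checkpoint of that level. By (c), each drop contributes $-1$ to these sums.

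We show $m_j=\zeta_j$ by induction from $m_0=0$. In an ordinary level,

$$m_j=\zeta_{j-1}+3m_j-(2\zeta_j+\zeta_{j-1}),$$

so $m_j=\zeta_j$. In a special level, the part between the checkpoints gives $m_j=m_j+3m_j-3j$, so $m_j=j$. The first part then gives $e_{l_i}=-w_i$.

The equality system thus determines all its variables uniquely, so its matrix has a left inverse, which can be computed in polynomial time. Let $\Psi(x)$ be the sum of all left sides in (a)–(d), and let $\hat\Psi$ be the sum of the right sides. For a feasible bid, $\hat\Psi-\Psi(x)$ is the 1-norm of the slack vector. If $C$ is the sum of the absolute entries of the left inverse, then

$$\|x^0-\hat x^0\|_1+|x^\downarrow_{l^*}-B|\le C\,(\hat\Psi-\Psi(x)). \tag{13}$$

In the symmetric case, this uses $x^\downarrow_{l^*}=x^\uparrow_{l^*}$. The coefficients of $\Psi$ are nonnegative, because each coefficient $-\alpha$ in (c) or (d) is offset by a coefficient of at least $\alpha$ in (a). With $M=2\beta C/(\rho\varepsilon)$, define the profit and its target by

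$$\Pi(x)=M\Psi(x)+\frac1B\sum_iw_ix^\downarrow_{l_i},\qquad\Pi^*=M\hat\Psi+\rho w_\Sigma+(1-\rho)w_0-\varepsilon.$$

The construction takes polynomial time.

*Step 4: A subset yields a profitable bid.* Suppose that some subset of $w_1,\dots,w_q$ sums to $w_0$. Extend $\hat x$ by setting $x^\downarrow_{l_i}=(1-\varepsilon)B$ for the items in the subset and $x^\downarrow_{l_i}=\rho B$ for the others. In the symmetric case, complete the bids on copies and items by symmetry. All remaining regulation bids are zero. The profit is at least $\Pi^*$.

The power limits follow from (12). In particular, copies have $x^\downarrow\le B$, and symmetric items satisfy $x^0+x^\uparrow\le1/\beta+B-(J+1)/\alpha\le\bar x$.

Consider the lower SOC limit. Relative to $S$, a signal value $v\ge0$ lowers the SOC rate by at most $v(E+\zeta_j)$ on a copy of level $j$, by concavity of $f$. It lowers the rate by at most $vE$ elsewhere. The total mass is at most one, so $y(t)\ge S(t)-E-\zeta_j\ge0$ in level $j$ after its first interval. At offset $s\in[0,1]$ in that first interval, the total loss is at most

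$$E+\zeta_{j-1}+s(\zeta_j-\zeta_{j-1})\le E+\zeta_{j-1}+s\zeta_j=S(t).$$

Consider the upper SOC limit. A signal value $-v\le0$ raises the rate by at most $\alpha Bv$ on copies and on items outside the subset. On item $i$ in the subset, it raises the rate by at most $\alpha Bv+(1-\rho)w_i$. Hence $y(t)\le\hat S+\alpha B+(1-\rho)w_0=\bar y$, and the bid is feasible.

*Step 5: A profitable bid yields a subset.* Let $x$ be feasible with $\Pi(x)\ge\Pi^*$. The power limits give $x^\downarrow_h\le\bar x+D\le2B/\rho$ for all $h$. As $\Pi^*\ge M\hat\Psi$, we obtain $M(\hat\Psi-\Psi(x))\le2/\rho$. By (13),

$$\|x^0-\hat x^0\|_1+|x^\downarrow_{l^*}-B|\le\varepsilon/\beta. \tag{14}$$

In particular, $0\le x^0_{l_i}\le1/\beta$. The power limits now give $x^\downarrow_{l_i}\le\bar x$ in the symmetric case and $x^\downarrow_{l_i}\le D+1/\beta$ otherwise. By (12), $x^\downarrow_{l_i}\le(1+\varepsilon)B$ in both cases.

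Let $v_i$ be the projection of $x^\downarrow_{l_i}/B$ onto $[\rho,1]$. From $\Psi(x)\le\hat\Psi$ and $\Pi(x)\ge\Pi^*$, we get

$$\sum_iw_i(v_i-\rho)\ge(1-\rho)w_0-2\varepsilon. \tag{15}$$

Consider the signal that equals $-w_i/(\beta v_iB)$ on each item with $v_i>\rho$. Its mass $\Theta$ on these items is at most $w_\Sigma/(\alpha B)<1$. Let it equal $-(1-\Theta)$ on the anchor and zero elsewhere, so that it is admissible.

If we had $x^0=\hat x^0$ and $x^\downarrow_{l^*}=B$, this signal would gain at least $w_i$ relative to $S$ on each of these items, and $\alpha B(1-\Theta)$ on the anchor. By (14) and the Lipschitz property of $f$, the actual SOC differs by at most $\varepsilon$. Thus

$$\bar y\ge y(t^*)\ge\hat S+\alpha B+\sum_iw_i\Big(1-\frac\rho{v_i}\Big)-\varepsilon,$$

which means that

$$\sum_iw_i\frac{v_i-\rho}{v_i}\le(1-\rho)w_0+\varepsilon. \tag{16}$$

As $v_i\le1$, inequalities (15) and (16) imply

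$$\Big|\sum_iw_i(v_i-\rho)-(1-\rho)w_0\Big|\le2\varepsilon,\qquad\sum_iw_i(v_i-\rho)(1-v_i)\le3\varepsilon.$$

Round each $v_i$ to the nearer point $\tilde v_i$ of $\{\rho,1\}$. Since $(v_i-\rho)(1-v_i)\ge\frac{1-\rho}2|v_i-\tilde v_i|$, we have $\sum_iw_i|v_i-\tilde v_i|\le6\varepsilon/(1-\rho)$. Therefore

$$\Big|\sum_{i:\,\tilde v_i=1}w_i-w_0\Big|\le\frac{8\varepsilon}{(1-\rho)^2}<2^{-L}.$$

The left side is a multiple of $2^{-L}$, so it vanishes. The items with $\tilde v_i=1$ solve the Subset Sum instance. $\square$

## References

M. Bakhshi and J. Ostrowski. A polynomial algorithm for the lossless battery charging problem. *Optimization Online*, 2023.

B. Beach, R. Hildebrand, and J. Huchette. Compact mixed-integer programming relaxations in quadratic optimization. arXiv:2011.08823, 2020.

D. Bertsimas and M. Sim. The price of robustness. *Operations Research*, 52(1):35–53, 2004.

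J. Brändle and G. Hug. Optimal battery bidding under decision-dependent state-of-charge uncertainties. arXiv:2604.12594, 2026.

P. M. Castro. Normalized multiparametric disaggregation: An efficient relaxation for mixed-integer bilinear problems. *Journal of Global Optimization*, 64(4):765–784, 2016.

M. B. Elgersma, G. Morales-España, K. I. Aardal, N. Helistö, J. Kiviluoma, and M. M. de Weerdt. Tight MIP formulations for optimal operation and investment of storage including reserves. arXiv:2411.17484, 2024.

European Commission. Regulation (EU) 2017/1485 establishing a guideline on electricity transmission system operation, 2017.

M. R. Garey and D. S. Johnson. *Computers and Intractability*. Freeman, 1979.

D. Lauinger, L. Coté, and A. Sun. Storage participation in electricity markets: Time discretization through robust optimization. arXiv:2510.10856, 2025.

D. Lauinger, F. Vuille, and D. Kuhn. Reliable frequency regulation through vehicle-to-grid: Encoding legislation with robust constraints. *Manufacturing & Service Operations Management*, 26(2):722–738, 2024.

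M. Lubin, J. P. Vielma, and I. Zadik. Mixed-integer convex representability. *Mathematics of Operations Research*, 47(1):720–749, 2022.

J. M. Morales. The polyhedral structure of energy storage operations: Convex hull and valid inequalities. arXiv:2506.21470, 2025.

J. Warga. *Optimal Control of Differential and Functional Equations*. Academic Press, 1972.
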